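\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\proof{\noindent{\bf Proof --~}}
\def\cqfd{\hfill$\square$\bigskip}
\def\sgn{\mathrm{sign}}
\def\HH{\mathcal{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\phi{\varphi}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\LARGE How local is the second rule of Thomas?}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract:}
According to the second rule of Ren\'e Thomas, a network cannot keep
oscillating unless it contains a negative circuit. For automata networks
the rule holds in the global interaction graph, and it fails if the
circuit must be visible at a single state. We determine how much locality
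survives. First, a network of $n$ automata without fixed point has a
negative circuit made of $O(\sqrt{n\log n})$ paths, each visible at a
single state, and $\Omega(\sqrt n)$ paths may be needed. Second, if a
network has a cyclic attractor and each automaton has at most $d$
regulators, then $4d-1$ states are enough to see all the arcs of a
negative circuit, whatever the size of the network. The linear dependence
on $d$ is optimal. The same bound holds for differential systems that
point into a box and have only linearly unstable steady states.

\section{Introduction}

What is best known about a gene network is usually its \emph{interaction
graph}, which records who activates and who represses whom. An
interaction, however, need not operate all the time. Each state of the
network has its own \emph{local interaction graph}, the sign pattern of a
Jacobian matrix, and the global graph is the union of the local ones. A
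circuit of the global graph may thus consist of interactions that never
operate together. This leads to the question studied here: \emph{to what
extent must the interactions of a circuit operate together for the circuit
to shape the dynamics?}

The question is usually asked about the two rules of Thomas \cite{T81}:
\begin{enumerate}
\item several stable states require a positive circuit;
\item sustained oscillations require a negative circuit.
\end{enumerate}
For the first rule the answer is as strong as possible. The positive
circuit can be found in one local graph, for differential systems
\cite{S03}, for Boolean networks \cite{RRT08} and for multivalued networks
\cite{RC07}.

The second rule behaves differently. Richard \cite{R10} proved it for the
global graph of an asynchronous automata network, and deduced that a
network without negative circuit has a fixed point. He asked whether one
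local graph would do in these two statements, and gave a four-valued
counterexample, found with Comet. Boolean counterexamples were obtained by
Ruet \cite{Ru17}, then by Tonello \cite{To19} and by Faur\'e and Kaji
\cite{FK18}. The local rule also fails for differential systems
\cite{RC11}. It does hold in special cases, such as non-expansive Boolean
networks \cite{R11,R15} and Boolean networks with at most five automata
\cite{TFC19}. These works show that one state is not enough in general,
but they do not say what is.

We measure the locality of a negative circuit in two ways. The first
counts how often the state must be changed while the circuit is followed.
We prove that $O(\sqrt{n\log n})$ changes suffice in any network of $n$
automata without fixed point (Theorem~\ref{thm:paths}). The exponent $1/2$
is optimal: there are Boolean networks without fixed point whose local
graphs contain only paths of bounded length, while all their negative
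circuits have length $\Omega(\sqrt n)$.

The second measure counts the states used, which may now serve several
times. We prove that for a network with a cyclic attractor this number is
bounded linearly in the in-degree, independently of the number of automata
and of levels (Theorem~\ref{thm:anchor} and Corollary~\ref{cor:degree}).
Since most genes have few regulators, this gives a local form of the
second rule for the networks that motivated it. The result carries over to
differential systems (Theorem~\ref{thm:ode}).

Section~2 fixes the terminology. Theorem~\ref{thm:paths} is proved in
Section~3, and the bounds in terms of the in-degree in Section~4.
Section~5 contains the lower bounds and two open questions.

\section{Definitions}

Let $V$ be a set of $n\geq1$ automata. Each $i\in V$ takes its values in a
finite interval of integers $X_i$. For $I\subseteq V$ we write
$X_I=\prod_{i\in I}X_i$, ordered componentwise, and $X=X_V$. A
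\emph{network} on $V$ is a map $F=(f_i)_{i\in V}:X\to X$. It is
\emph{Boolean} if every $X_i$ is $\{0,1\}$. We put $f_I=(f_i)_{i\in I}$
and denote the $j$th unit vector by $e_j$. A \emph{step} in coordinate $j$
is a pair of states that differ by $\pm e_j$.

Two asynchronous dynamics are attached to $F$. In both, a transition from
$x$ changes one automaton $i$ with $f_i(x)\neq x_i$. In the graph
$\Gamma(F)$ its new value is $f_i(x)$, and in the unitary graph
$\Gamma[F]$ it moves by one unit towards $f_i(x)$. An \emph{attractor} is
a minimal non-empty set of states that no transition leaves. It is
\emph{cyclic} if it has at least two states, and then it contains no fixed
point. If $F$ has no fixed point, all the attractors are cyclic.

\begin{definition}
The \emph{local interaction graph} $G_F(x)$ has vertex set $V$. It has an
arc $(j,s,i)$, from $j$ to $i$ and of sign $s\in\{-1,1\}$, if there is
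$\eps\in\{-1,1\}$ such that $x+\eps e_j\in X$ and
\[
s\eps\big(f_i(x+\eps e_j)-f_i(x)\big)>0 .
\]
The \emph{global interaction graph} $G(F)$ is the union of the graphs
$G_F(x)$.
\end{definition}

The \emph{regulators} of $i$ are the automata on which $f_i$ depends, that
is, its in-neighbors in $G(F)$. Paths and circuits are directed and may
repeat vertices, and their sign is the product of the signs of their arcs.
A circuit is \emph{elementary} if it visits no vertex twice.

\begin{remark}\label{rem:basic}
{\rm We use two simple facts. (1) A negative circuit that visits a vertex
twice splits there into two circuits, one of which is negative. Hence it
contains an elementary negative circuit. (2) If $s(f_i(y)-f_i(x))>0$, then
$G(F)$ has an arc $(j,s\cdot\sgn(y_j-x_j),i)$ for some $j$ with
$y_j\neq x_j$. To see this, go from $x$ to $y$ by a shortest sequence of
steps.}
\end{remark}

\begin{definition}
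A \emph{local path} is a path contained in some $G_F(x)$. We denote by
$\lambda(F)$ the least number of local paths whose concatenation is a
negative circuit, and by $\kappa(F)$ the least number of local interaction
graphs whose union has a negative circuit. Both are infinite if $G(F)$ has
no negative circuit.
\end{definition}

Clearly $\kappa(F)\leq\lambda(F)$, and every negative circuit has length
at least $\lambda(F)$. By the theorem of \cite{R10}, both numbers are at
most $n$ when there is a cyclic attractor. The counterexamples quoted
above show that they can exceed $1$ when there is no fixed point.

\section{Main result}

\begin{theorem}\label{thm:paths}
If $F$ has no fixed point, then $\lambda(F)\leq 9\sqrt{n(1+\ln n)}$.
\end{theorem}

\begin{remark}
{\rm The bound does not depend on the sizes of the intervals $X_i$.
Example~\ref{ex:rings} gives arbitrarily large Boolean networks without
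fixed point such that $\lambda(F)\geq\sqrt n/6$.}
\end{remark}

The theorem provides fixed points in networks that do have negative
circuits.

\begin{corollary}\label{cor:girth}
Let $L\geq1$, and suppose that every local path without repeated vertex
has length at most $L$. If $G(F)$ has no negative circuit of length at
most $9L\sqrt{n(1+\ln n)}$, then $F$ has a fixed point.
\end{corollary}

\proof
An elementary circuit of a local graph has length at most $L+1$, so it is
positive. Circuits can therefore be deleted from a local path without
changing its sign. If $F$ had no fixed point, Theorem~\ref{thm:paths}
would then give a negative circuit of the excluded length.
\cqfd

To prove Theorem~\ref{thm:paths}, we separate the network into two parts
by a thin band without negative circuit. We then choose the fixed points
of the band so that it transmits nothing from the first part to the
second. The difficulty lies in this choice, because a chain of
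interactions can transmit a signal even if they never operate together.
Lemma~\ref{lem:stair} treats order-preserving maps,
Lemma~\ref{lem:select} makes the choice, and Lemma~\ref{lem:cut} performs
the separation.

Let $K\subseteq V$, and let $\HH$ be a non-empty set of order-preserving
maps from $X_K$ to itself. Let $h^+$ and $h^-$ be the componentwise
maximum and minimum of its members. They are order-preserving too. Let $u$
be the least fixed point of $h^+$ \cite{Ta55}. Since $h^-(u)\leq u$, the
iterates of $h^-$ from $u$ decrease to a state $l$, the greatest fixed
point of $h^-$ below $u$. Each $h\in\HH\cup\{h^+\}$ maps the box $[l,u]$
into itself. Its iterates from $l$ increase to a state $t(h)$, its least
fixed point in this box. In particular $t(h^+)=u$.

We say that $v\in K$ is \emph{controlled at $z\in X_K$} if there are
automata $v_0=v,v_1,\dots,v_r$ in $K$, with $r\geq0$, such that:
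\begin{itemize}
\item $h_{v_r}(z)$ is not the same for all $h\in\HH$;
\item for all $h\in\HH$ and $0\leq q<r$, the graph $G_h(z)$ has an arc
from $v_{q+1}$ to $v_q$.
\end{itemize}
A step in coordinate $v$ is \emph{controlled} if $v$ is controlled at one
of its two states. Let $S$ be the set of states joined to $l$ by
controlled steps inside $[l,u]$.

\begin{lemma}\label{lem:stair}
$S$ contains $u$, and it contains $t(h)$ for all $h\in\HH$.
\end{lemma}

\proof
Fix $g\in\HH\cup\{h^+\}$ and put $t=t(g)$. We show that $t\in S$. Let
\[
T=\{(v,\theta)\mid v\in K,\ \theta\in\Z,\ l_v<\theta\leq t_v\},
\]
and identify each $z\in[l,t]$ with the set of $(v,\theta)\in T$ such that
$\theta\leq z_v$.\medskip

\noindent{\bf Two orders.}
Start at $l$ and, as long as possible, increase by one a coordinate $v$
with $g_v(z)>z_v$. The inequalities $z\leq g(z)$ and $z\leq t$ are
preserved, so the process ends at $t$. Let $<_1$ be the order in which the
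elements of $T$ are added. In the same way, start at $u$ and decrease by
one a coordinate $v$ with $h^-_v(z)<z_v$, as long as possible. This
process ends at $l$. Let $<_2$ be the order in which the elements of $T$
are removed, where $(v,\theta)$ is removed when $z_v$ goes from $\theta$
to $\theta-1$. Since the maps are order-preserving and $g\leq h^+$, for
$z\in[l,t]$ and $c=(v,\theta)\in T$ we have
\begin{equation}\label{eq:orders}
\begin{array}{ll}
h^+_v(z)\geq\theta&\text{if $z$ contains every $c'<_1c$},\\[1mm]
h^-_v(z)<\theta&\text{if $z$ contains no $c'<_2c$}.
\end{array}
\end{equation}

\noindent{\bf Staircases and cells.}
Write $c'\prec c$ if $c'<_1c$ and $c'>_2c$. A \emph{staircase} is a subset
of $T$ that is closed downwards for the partial order $\prec$. As
$(v,\theta)\prec(v,\theta+1)$, every staircase is a state of $[l,t]$. Both
$l$ and $t$ are staircases. Put
\[
Q(c)=\{c'\in T\mid c'<_1c\text{ and }c'<_2c\}.
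\]
Suppose that $c\notin z$ and that $z$ and $z\cup\{c\}$ are staircases. The
\emph{cell} $C(z,c)$ is the set of staircases that agree with $z$ outside
$Q(c)$. Each member $z'$ of the cell contains all the elements $\prec c$
and none of the elements $\succeq c$. In particular $z'\cup\{c\}$ is a
staircase.

If $c'\in Q(c)$, then every element $\prec c'$ lies in $Q(c)$ or is
$\prec c$, and every element $\succ c'$ lies in $Q(c)$ or is $\succ c$.
Hence $z\cup Q(c)$ and $z\setminus Q(c)$ belong to the cell. The former
contains every $c'<_1c$ and the latter contains no $c'<_2c$. So for
$c=(v,\theta)$, (\ref{eq:orders}) gives
\begin{equation}\label{eq:cell}
h^+_v(z\cup Q(c))>h^-_v(z\setminus Q(c)).
\end{equation}

\noindent{\bf Refining a cell.}
Let $Z$ be a cell or the set of all staircases, and let $\psi$ be a
non-constant function on $Z$. We claim that there is a cell
$C(z,c)\subseteq Z$ such that
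\begin{equation}\label{eq:refine}
z'\cup\{c\}\in Z\quad\text{and}\quad\psi(z'\cup\{c\})\neq\psi(z')
\qquad\text{for all }z'\in C(z,c).
\end{equation}
Two members of $Z$ are joined inside $Z$, through their intersection, by
adding or removing one element at a time. So $\psi$ takes different values
on some pair $z$, $z\cup\{c\}$ of members of $Z$. Choose such a pair with
$c$ least for $<_1$. If $Z=C(z^0,c^0)$, then $c\in Q(c^0)$ and
$Q(c)\subseteq Q(c^0)$. Thus in all cases $Z$ contains $C(z,c)$ and
$\{z'\cup\{c\}\mid z'\in C(z,c)\}$. Each of these two sets is connected by
additions and removals of elements of $Q(c)$. By the choice of $c$, the
function $\psi$ is constant on each of them, and (\ref{eq:refine})
follows.\medskip

\noindent{\bf Conclusion.}
Suppose that $t\notin S$. Apply the claim to the indicator function of $S$
on the set of all staircases. This gives a cell $C_0$, with element
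$c_0=(v_0,\theta_0)$. Suppose that $C_q$ and $c_q=(v_q,\theta_q)$ are
defined. If $h_{v_q}(z)$ depends on $h\in\HH$ for some $z\in C_q$, we
stop. Otherwise the functions $h_{v_q}$, $h\in\HH$, all coincide on $C_q$
with $h^+_{v_q}$ and $h^-_{v_q}$. By (\ref{eq:cell}) their common
restriction is not constant, and we apply the claim to it. We obtain a
cell $C_{q+1}\subseteq C_q$ and an element
$c_{q+1}=(v_{q+1},\theta_{q+1})\in Q(c_q)$, such that $G_h(z)$ has an arc
from $v_{q+1}$ to $v_q$ for all $z\in C_{q+1}$ and $h\in\HH$.

Since $c_{q+1}<_1c_q$, the construction stops, at a state
$z\in C_r\subseteq\dots\subseteq C_0$. Then $v_0$ is controlled at $z$, so
the step between $z$ and $z\cup\{c_0\}$ is controlled. But exactly one of
these two states is in $S$, a contradiction.
\cqfd

In the next two lemmas, $V$ is the disjoint union of three sets $A$, $U$
and $P$, and states are written $(y,z,p)\in X_A\times X_U\times X_P$. An
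automaton of $U$ is \emph{exposed} if it is the end of a local path
starting in $A$. A \emph{$U$-path} is a path of $G(F)$ whose vertices,
except the first, are in $U$.

\begin{lemma}\label{lem:select}
Suppose that $G(F)$ has no negative circuit inside $U$. Then there is a
map $\phi:X_A\times X_P\to X_U$ with the following properties.
\begin{enumerate}
\item $f_U(y,\phi(y,p),p)=\phi(y,p)$ for all $y$ and $p$.
\item If $v\in U$ is not exposed, then $\phi_v(y,p)$ does not depend
on $y$.
\item Let $j\in A\cup P$ and $v\in U$, where $j\in A$ or $v$ is not
exposed. If increasing coordinate $j$ of some $(y,p)$ by one changes
$\phi_v$ by an amount of sign $s\neq0$, then there is a $U$-path from $j$
to $v$ of sign $s$.
\end{enumerate}
\end{lemma}

\proof
Let $K_1,\dots,K_m$ be the strongly connected components of the subgraph
of $G(F)$ induced by $U$, numbered so that no arc goes to an earlier
component. Fix a root in each of them. Inside a component, all the paths
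from the root to a given $v$ have the same sign. Reverse the order of
$X_v$ when this sign is negative. This does not affect the statement, and
it makes all the arcs inside the components positive.

Fix $p$. We define sets $S_q\subseteq X_{K_q}$ and
$W_q=X_A\times S_1\times\dots\times S_q$ by induction, starting from
$W_0=X_A$. The map $f_{K_q}$ does not depend on the later components. So
each $w\in W_{q-1}$, together with $p$, determines an order-preserving map
$h^w=f_{K_q}(w,\cdot\,,p)$ from $X_{K_q}$ to itself. Let $\HH_q$ be the
set of these maps, and let $l_q$, $u_q$ and $S_q$ be associated with
$\HH_q$ as above. We set
\[
\phi_{K_q}(y,p)=t(h^w),\qquad\text{where }
w=\big(y,\phi_{K_1}(y,p),\dots,\phi_{K_{q-1}}(y,p)\big).
\]
By Lemma~\ref{lem:stair} we have $\phi_{K_q}(y,p)\in S_q$, so the
induction can continue. Property~1 holds by construction.\medskip

\noindent{\bf Property 2.}
Call a step of $W_q$ in coordinate $j$ \emph{driven} if $j\in A$, or if
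one of its two states has the following property. When this state is
completed by $p$ and by arbitrary values on the later components, its
local graph has a path from $A$ to $j$ whose other vertices are in
$K_1\cup\dots\cup K_q$. We show by induction that $W_q$ is connected by
driven steps.

This is clear for $q=0$. For $q>0$, each slice $W_{q-1}\times\{z\}$ is
connected, by induction. Consider a controlled step between two states
$z,z'\in S_q$, in a coordinate $v$ that is controlled at $z$ through
$v_0=v,\dots,v_r$. Since $h^w_{v_r}(z)$ depends on $w$, it changes along
some driven step of $W_{q-1}$, say in coordinate $j$. Let $w$ be a state
of this step, chosen with the above property if $j\notin A$. The local
graph at any completion of $(w,z)$ has an arc from $j$ to $v_r$, and an
arc from $v_{k+1}$ to $v_k$ for each $k<r$. So the step between $(w,z)$
and $(w,z')$ is driven. As $S_q$ is connected by controlled steps, $W_q$
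is connected by driven steps.

If $v\in K_q$ is not exposed, then no driven step is in coordinate $v$.
This coordinate is therefore constant on $W_q$. Since $u_q\in S_q$, we get
\begin{equation}\label{eq:top}
\phi_v(y,p)=(u_q)_v\qquad\text{for all }y.
\end{equation}

\noindent{\bf Property 3 for $j\in A$.}
We use induction on the index $q$ such that $v\in K_q$. Let
$w,w'\in W_{q-1}$ be the states that correspond to $y$ and $y+e_j$. Both
$t(h^w)$ and $t(h^{w'})$ are obtained by iteration from $l_q$. Since
$\phi_v$ changes with sign $s$, there are $v'\in K_q$ and $z$ such that
$s(h^{w'}_{v'}(z)-h^w_{v'}(z))>0$. By Remark~\ref{rem:basic}, $G(F)$ has
an arc $(k,s\sigma,v')$, where $\sigma=\sgn(w'_k-w_k)\neq0$. Either $k=j$
and $\sigma=1$, or by induction there is a $U$-path from $j$ to $k$ of
sign $\sigma$. We go on from $v'$ to $v$ inside $K_q$, along positive
arcs.\medskip

\noindent{\bf Property 3 for $j\in P$.}
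Let primes denote the objects built from $p'=p+e_j$. We prove two
assertions by induction on $q$:
\begin{itemize}
\item[(a)] if there is no $U$-path from $j$ to $K_q$, then $S'_q=S_q$;
\item[(b)] if there is no $U$-path of sign $s$ from $j$ to $K_q$, then
$s(l'_q-l_q)\leq0$ and $s(u'_q-u_q)\leq0$.
\end{itemize}
The family $\HH_q$ involves $S_k$ only if $k<q$ and there is an arc from
$K_k$ to $K_q$. Under the hypothesis of (a), these sets are unchanged and
$f_{K_q}$ does not depend on $p_j$. So $\HH'_q=\HH_q$, which gives (a).

For (b), consider such a component $K_k$. If no $U$-path from $j$ reaches
it, then $S'_k=S_k$. Suppose that one does, with sign $\sigma$. Then all
the arcs from $K_k$ to $K_q$ have sign $-s\sigma$, and it follows that all
the $U$-paths from $j$ to $K_k$ have sign $\sigma$. By induction,
$\sigma(l'_k-l_k)\geq0$ and $\sigma(u'_k-u_k)\geq0$. Moreover
$-s\sigma f_{K_q}$ is order-preserving in the coordinates $K_k$, and
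$\{l_k,u_k\}\subseteq S_k\subseteq[l_k,u_k]$. So $S_k$ may be replaced by
$\{l_k,u_k\}$ when the maximum $h^+$ and the minimum $h^-$ of $\HH_q$ are
computed, and likewise for $\HH'_q$. Finally, the arcs from $j$ to $K_q$
have sign $-s$. Hence neither $sh^+$ nor $sh^-$ increases anywhere when
$p$ is replaced by $p'$. The state $u_q$ is obtained by iterating $h^+$
from the least state, and $l_q$ by iterating $h^-$ from $u_q$. This gives
(b).

If $v\in K_q$ is not exposed and $\phi_v$ changes with sign $s$, then
(\ref{eq:top}) and (b) give a $U$-path of sign $s$ from $j$ to $K_q$, and
thus to $v$.
\cqfd

\begin{lemma}\label{lem:cut}
Suppose that $A$ and $P$ are non-empty, that $G(F)$ has no negative
circuit inside $U$, and that no arc of $G(F)$ goes to $P$ from $A$ or from
an exposed automaton. If $F$ has no fixed point, then there is a network
$H$ without fixed point, on $A$ or on $P$, such that
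\[
\lambda(F)\leq\lambda(H)+3|U| .
\]
\end{lemma}

\proof
Let $\phi$ be given by Lemma~\ref{lem:select}. By Property~2, the network
$p\mapsto f_P(y,\phi(y,p),p)$ does not depend on $y$. If it has no fixed
point, we take it as $H$ and fix any $y$. Otherwise we fix one of its
fixed points $p$, and take as $H$ the network
$y\mapsto f_A(y,\phi(y,p),p)$. It has no fixed point, by Property~1. In
both cases each state $x$ of $H$ extends to a state
$\hat x=(y,\phi(y,p),p)$ of $F$, and $h_i(x)=f_i(\hat x)$.

Let $(j,s,i)$ be an arc of $G_H(x)$, witnessed by $x'=x+\eps e_j$. Suppose
that it is not an arc of $G_F(\hat x)$. Then
\[
s\eps\big(f_i(\hat x')-f_i(\hat x+\eps e_j)\big)>0 ,
\]
and the two states compared here differ only in $U$. By
Remark~\ref{rem:basic}, $G(F)$ has an arc $(v,s\eps\tau,i)$ with $v\in U$
and $\tau=\sgn(\hat x'_v-\hat x_v)\neq0$. If $H$ is on $P$, then $v$ is
not exposed. So in both cases Property~3 gives a $U$-path from $j$ to $v$
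of sign $\eps\tau$. We obtain a path from $j$ to $i$ of sign $s$ and of
length at least two, with all its interior vertices in $U$. Call it a
\emph{detour}.

We may assume that $\lambda(H)$ is finite. Take a negative circuit of
$G(H)$ made of $\lambda(H)$ local paths, and mark the positions where they
start. In each of these paths, replace by detours the arcs that are
missing from the corresponding graph $G_F(\hat x)$, and regard each
maximal run of the other arcs as one piece. Each arc of a detour is also a
piece. We get a cyclic sequence of pieces, with negative product of signs,
and each piece is a local path of $F$. Every junction between two pieces
is marked, or lies in $U$, or is next to a junction that lies in $U$.

If an automaton of $U$ occurs twice as a junction, split the sequence
there and keep a negative part. The property of the junctions is
preserved. When no such splitting is possible, at most $|U|$ junctions lie
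in $U$, so there are at most $\lambda(H)+3|U|$ junctions in all.
\cqfd

It remains to find a thin band. We use the ball-growing argument familiar
from multicommodity flows and circuit packing \cite{LR99,Se95}.\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:paths} --~}
We argue by induction on $n$. Put $\lambda=\lambda(F)$ and
$\ell=1+\ln n$, and suppose that $\lambda>9\sqrt{n\ell}$. By
Lemma~\ref{lem:select} with $U=V$, the graph $G(F)$ has a negative
circuit, so $\lambda\leq n$. It follows that $n\geq\lambda>81$.

Let $\delta(a,b)$ be the least number of local paths needed to go from $a$
to $b$, with $\delta(a,a)=0$, and let $D\leq\infty$ be the maximum of
$\delta$. We claim that $\lambda\leq2D+1$. Suppose that $D$ is finite, and
fix $a$. For each $v$, choose a path from $a$ to $v$ made of at most $D$
local paths, and let $\sigma_v$ be its sign. A negative circuit has an arc
$(j,s,i)$ with $\sigma_js\neq\sigma_i$. This gives two paths of opposite
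signs from $a$ to $i$, each made of at most $D+1$ local paths. One of them
forms a negative circuit with a path from $i$ to $a$ made of at most $D$
local paths, and the claim follows.

Let $m=\lceil\lambda/9\rceil$. Since $\lambda>81$, we have
$4m<(\lambda-1)/2$. So there are $a$ and $b$ with $\delta(a,b)>4m$. The
balls
\[
B^+_r=\{v\mid\delta(a,v)\leq r\},\qquad B^-_r=\{v\mid\delta(v,b)\leq r\}
\]
are disjoint for $r=2m$. Thus one of these two families, which we denote
by $(B_r)$, satisfies $|B_{2m}|\leq n/2$. There is an even $r\leq2m-2$
such that $|B_{r+2}|\leq n^{1/m}|B_r|$. Put
\[
U=B_{r+2}\setminus B_r,\qquad
(A,P)=\begin{cases}
(B_r,\ V\setminus B_{r+2})&\text{for the family }B^+,\\
(V\setminus B_{r+2},\ B_r)&\text{for the family }B^-.
\end{cases}
\]
At least three local paths are needed to go from $A$ to $P$. So no arc
goes to $P$ from $A$ or from an exposed automaton. With $\mu=|B_r|$, both
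$|A|$ and $|P|$ lie between $\mu$ and $n-\mu$.

We have $(\ln n)/m\leq9(\ln n)/\lambda\leq\sqrt{(\ln n)/n}\leq1/4$, and
$e^\xi-1\leq4\xi/3$ for $0\leq\xi\leq1/4$. Therefore
\[
|U|\leq(n^{1/m}-1)\mu\leq\frac{12\mu\ell}{\lambda}
\leq\frac{6n\ell}{\lambda}<\lambda .
\]
So there is no negative circuit inside $U$. By Lemma~\ref{lem:cut} and the
induction hypothesis,
\[
\lambda\leq9\sqrt{(n-\mu)\ell}+\frac{36\mu\ell}{\lambda}
\leq9\sqrt{n\ell}-\frac92\,\mu\sqrt{\ell/n}+4\mu\sqrt{\ell/n}
<9\sqrt{n\ell},
\]
a contradiction.
\cqfd

\section{A variant for networks with few regulators}

We now turn to $\kappa(F)$, and assume only that there is a cyclic
attractor. For two states $x$ and $y$, let
\[
\Delta(x,y)=\{(j,\sgn(y_j-x_j))\mid y_j\neq x_j\}\subseteq V\times\{-1,1\}.
\]

\begin{definition}
A circuit with arcs $(j_q,s_q,i_q)$, $1\leq q\leq r$, is \emph{anchored at
$x$} if there are states $y^1,\dots,y^r$ such that:
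\begin{itemize}
\item the arc $(j_q,s_q,i_q)$ belongs to $G_F(y^q)$;
\item $y^q$ differs from $x$ at $j_q$, and only at regulators of $i_q$;
\item the sets $\Delta(x,y^q)$ are pairwise disjoint.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:anchor}
Every cyclic attractor of $\Gamma(F)$ or $\Gamma[F]$ contains a state at
which an elementary negative circuit is anchored.
\end{theorem}

\begin{corollary}\label{cor:degree}
Suppose that $\Gamma(F)$ or $\Gamma[F]$ has a cyclic attractor.
\begin{enumerate}
\item If each automaton has at most $d$ regulators, then
$\kappa(F)\leq4d-1$. If in addition $F$ is Boolean, then
$\kappa(F)\leq2d-1$.
\item If $F$ is Boolean and $G(F)$ is planar, then $\kappa(F)\leq4$.
\end{enumerate}
\end{corollary}

\proof
Take the circuit given by Theorem~\ref{thm:anchor}, and let $M_q$ be the
set of automata at which $y^q$ differs from $x$.

1. For $q'\neq q$, draw an arrow from $q$ to $q'$ if $M_{q'}$ contains a
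regulator of $i_q$. Each automaton lies in at most two of the sets $M_q$,
and in at most one in the Boolean case. Since $j_q\in M_q$, at most $D$
arrows leave $q$, where $D=2d-1$ in general and $D=d-1$ in the Boolean
case. Every subgraph of the underlying undirected graph has a vertex of
degree at most $2D$, so this graph has a proper coloring with $2D+1$
colors. For each color, let $z$ agree with $y^q$ on $M_q$ for all $q$ of
this color, and with $x$ elsewhere. For such a $q$, the states $z$ and
$y^q$ agree on all the regulators of $i_q$. Hence $G_F(z)$ contains all
the arcs of this color.

2. The sets $(M_q\setminus\{j_q\})\cup\{i_q\}$ are pairwise disjoint, and
each is connected in the undirected graph underlying $G(F)$. Contract each
of them and delete the other vertices. The result is planar, so it has a
proper coloring with four colors. For each color, let $z$ be obtained from
$x$ by flipping the sets $M_q\setminus\{j_q\}$ of this color. For such a
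$q$, the states $z$ and $y^q$ agree on the regulators of $i_q$ other than
$j_q$. In a Boolean network, the local arcs leaving $j_q$ do not depend on
the value of $j_q$. So $G_F(z)$ contains the $q$th arc.
\cqfd

We say that a set $L\subseteq V\times\{-1,1\}$ \emph{pushes $(i,s)$ at
$x$} if there is a state $y$, called a witness, such that
\[
\Delta(x,y)\subseteq L\qquad\text{and}\qquad s\big(f_i(y)-f_i(x)\big)>0 .
\]
Let $L_x(a,s)$ be the smallest set that contains $(a,s)$ and every pair
that it pushes at $x$.

\begin{lemma}\label{lem:anchor}
If $(a,-s)\in L_x(a,s)$, then an elementary negative circuit is anchored
at $x$.
\end{lemma}

\proof
List $L_x(a,s)$, starting with $(a,s)$, so that every other element is
pushed by the set of those before it. For such an element $c=(i,\sigma)$,
consider the witnesses $y$ of this fact that differ from $x$ only at
regulators of $i$. Choose one for which the first element of $\Delta(x,y)$
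comes as late as possible, and denote this element by $\pi(c)=(j,\tau)$.

Let $y'$ be $y$ with coordinate $j$ reset to $x_j$. By the choice of $y$,
the state $y'$ is not a witness, so $\sigma(f_i(y)-f_i(y'))>0$. Hence the
segment from $y'$ to $y$ contains a state $z\neq y'$ such that $G_F(z)$
has the arc $(j,\sigma\tau,i)$. All the elements of
$\Delta(x,z)=\Delta(x,y)$ lie in the part of the list that runs from
$\pi(c)$, included, to $c$, excluded.

Iterating $\pi$ from $(a,-s)$ leads to $(a,s)$, and the parts of the list
met on the way are disjoint. The corresponding arcs form a circuit
anchored at $x$, whose signs multiply to $s\cdot(-s)=-1$. An elementary
negative circuit extracted from it is still anchored at $x$.
\cqfd

\noindent{\bf Proof of Theorem~\ref{thm:anchor} --~}
Let $\Omega$ be an attractor of either graph. By Lemma~\ref{lem:anchor},
it is enough to assume that $(a,-s)\notin L_x(a,s)$ for all $x\in\Omega$
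and all $(a,s)$, and to find a fixed point in $\Omega$. Let
$V=\{1,\dots,n\}$, and call $i$ \emph{stable} at $x$ if $f_i(x)=x_i$. We
show by induction on $k$ that, from any state of $\Omega$, transitions of
the automata $1,\dots,k$ lead to a state where they are all stable. The
case $k=0$ is trivial, and the case $k=n$ gives the fixed point.

Fix a state of $\Omega$. Among the states reachable from it by transitions
of $1,\dots,k$, let $Y$ be the set of those where $1,\dots,k-1$ are
stable. By induction $Y$ is not empty. Suppose that $k$ is stable nowhere
in $Y$. Choose a sign $s$ such that $s(f_k(x)-x_k)>0$ for some $x\in Y$,
and among these states choose $x$ with $sx_k$ maximal. Update $k$ once,
and then stabilize $1,\dots,k-1$ using only their own transitions. We
reach a state $x'\in Y$ with $sx_k<sx'_k\leq sf_k(x)$.

Let $L=L_x(k,s)$. Every state $y$ of this trajectory satisfies
$\Delta(x,y)\subseteq L$. This is clear after the first transition.
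Suppose that it holds at $y$, and that an automaton $i<k$ then moves to a
value on the side $\sigma$ of $x_i$. The new value lies between $y_i$ and
$f_i(y)$, so one of these two is on the side $\sigma$ of $x_i=f_i(x)$. In
both cases $(i,\sigma)\in L$.

As $(k,-s)\notin L$, we get $sf_k(x')\geq sf_k(x)\geq sx'_k$. Since $k$ is
not stable at $x'$, we have $s(f_k(x')-x'_k)>0$. This contradicts the
choice of $x$.
\cqfd

Gene networks are also modeled by differential equations. In the rest of
this section, $X$ is a product of $n$ compact real intervals of positive
length, and $F$ is a $C^1$ vector field defined near $X$. We assume that
$F$ \emph{points into $X$}: $f_i(x)>0$ when $x_i=\min X_i$, and $f_i(x)<0$
when $x_i=\max X_i$. The graph $G_F(x)$ has an arc $(j,s,i)$ if $j\neq i$
and $s\,\partial_jf_i(x)>0$. Loops are left out, since degradation alone
creates negative ones. The regulators of $i$ are still all the variables
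on which $f_i$ depends in $X$, possibly including $i$.

Systems whose global graph has no negative circuit are studied in
\cite{G98,Sn98,AHS09}, and a stable periodic orbit does not force a
negative circuit in a single local graph \cite{RC11}. The following
statement lies between the global and the local ones.

\begin{theorem}\label{thm:ode}
Suppose that, at every zero of $F$ in $X$, the Jacobian matrix has an
eigenvalue with positive real part. Then an elementary negative circuit is
anchored at some point of $X$. In particular, if each $f_i$ depends on at
most $d$ variables, then the union of at most $4d-1$ local graphs has a
negative circuit.
\end{theorem}

We define pushing as before, with the extra condition $y_i=x_i$ on a
witness for $(i,s)$. Lemma~\ref{lem:anchor} keeps its proof: the point $z$
is given by the mean value theorem, and the extra condition excludes
loops. The coloring argument of Corollary~\ref{cor:degree}.1 is also
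unchanged.

The \emph{$\sigma$-end} of an interval is its maximum if $\sigma=1$ and
its minimum if $\sigma=-1$. Let $I\subseteq V$, and let $p\in\R^V$ be such
that $p_i$ is interior to $X_i$ for $i\notin I$. Let
$B=\prod_{i\in I}B_i$, where each $B_i\subseteq X_i$ is a compact interval
of positive length, and put $B[p]=B\times\{p_{V\setminus I}\}$. We call
$B$ an \emph{$I$-trap for $p$} if
\[
\sigma\big(f_i(x)-p_i\big)<0\quad
\text{whenever $i\in I$, $x\in B[p]$ and $x_i$ is the $\sigma$-end of $B_i$.}
\]
For a given $B$, this is an open condition on $p$. Distances are taken in
the maximum norm.

\begin{lemma}\label{lem:trap}
Suppose that $(a,-s)\notin L_x(a,s)$ for all $x\in X$ and all $(a,s)$. Let
$B$ be an $I$-trap for $p$, and let $\eps>0$. Then $B$ contains an
$I$-trap with sides shorter than $\eps$, for some $p'$ within $\eps$
of $p$.
\end{lemma}

\proof
For given $L$ and $(i,s)$, the interior points of $X$ at which $L$ pushes
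$(i,s)$ form an open set. Indeed, a witness $y$ at $x$ gives a witness at
any nearby $x'$, by replacing $y_j$ with $x'_j$ whenever $y_j=x_j$. Let
$N$ be the union of the boundaries of these finitely many open sets and of
the boundary of $X$. It is compact and nowhere dense. Each $L_x(a,s)$ is
constant when $x$ varies in a connected subset of $X\setminus N$.

For $J\subseteq V$, put $\Phi_J(x)=(f_J(x),x_{V\setminus J})$. The compact
set $\Phi_J(N)$ has empty interior. To see this, note that the critical
points of $\Phi_J$ in $N$ have a compact image of measure zero, by Sard's
theorem, and that $\Phi_J$ is a homeomorphism near each other point. So
$\Phi_J(N)$ is a countable union of nowhere dense sets, and Baire's
theorem applies.

We now use induction on $|I|$, the case $I=\emptyset$ being trivial. Let
$a\in I$ and $J=I\setminus\{a\}$. It is enough to find, for some $p'$
arbitrarily close to $p$, an $I$-trap $B'\subseteq B$ with
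$|B'_a|\leq\frac23|B_a|$, since this operation can be repeated on all the
sides. Let $0<\delta<|B_a|/6$ be so small that $B$ is an $I$-trap for all
$p'$ within $\delta$ of $p$. Let $q$ be $p$ with $p_a$ replaced by the
midpoint of $B_a$. Then $B_J$ is a $J$-trap for every point within
$\delta$ of $q$.

Choose $q^0\notin\Phi_J(N)$ within $\delta/2$ of $q$. By induction, for
$0<\eta<\delta/2$ there is a $J$-trap $D\subseteq B_J$ with sides shorter
than $\eta$, for some $q'$ within $\eta$ of $q^0$. Put $E=D[q']$. For
$i\in J$, the function $f_i$ takes the value $q'_i$ on $E$. Hence
$\Phi_J(E)$ tends to $q^0$ as $\eta\to0$. We can thus fix $\eta$ so that
$E$ is disjoint from $N$ and the interval $f_a(E)$ is shorter than
$\delta$.

Choose $p'_a\notin f_a(E)$ within $\delta$ of $p_a$, and put $p'_i=q'_i$
for $i\neq a$. Let $s$ be the sign of $f_a-p'_a$ on $E$, and let $L$ be
the common value of $L_x(a,s)$ for $x\in E$. For $i\in I$, let the
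$\sigma$-end of $B'_i$ be that of $B_i$ if $(i,\sigma)\in L$, and that of
$E_i$ otherwise. As $(a,-s)\notin L$, the side $B'_a$ runs from $q'_a$ to
one end of $B_a$, so $|B'_a|\leq\frac23|B_a|$.

We check that $B'$ is an $I$-trap for $p'$. Let $y\in B'[p']$, with $y_i$
the $\sigma$-end of $B'_i$. If $(i,\sigma)\in L$, the required inequality
holds because $B$ is a trap for $p'$. Otherwise let $x$ be the
coordinatewise projection of $y$ onto the box $E$. Then $x_i=y_i$ and
$\Delta(x,y)\subseteq L$. Since $L$ does not push $(i,\sigma)$ at $x$,
\[
\sigma f_i(y)\leq\sigma f_i(x)<\sigma p'_i .
\]
The last inequality holds for $i\in J$ because $D$ is a trap for $q'$, and
for $i=a$ because then $\sigma=-s$.
\cqfd

\noindent{\bf Proof of Theorem~\ref{thm:ode} --~}
Suppose that no negative circuit is anchored in $X$. By
Lemma~\ref{lem:anchor}, Lemma~\ref{lem:trap} applies to $X$, which is a
$V$-trap for $0$. We get vectors $p^k\to0$ and boxes $B^k$ with non-empty
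interior and diameter tending to $0$, such that $B^k$ is forward invariant
for $\dot x=F(x)-p^k$. Along a subsequence, these boxes converge to a
point $x^*$. Each $f_i-p^k_i$ vanishes somewhere in $B^k$, so $F(x^*)=0$.

Let $M$ be the Jacobian matrix at $x^*$. Choose $\mu>0$ smaller than the
largest real part of an eigenvalue of $M$, and different from all these
real parts. Lyapunov's construction, on the stable and the unstable
subspaces of $M-\mu\,\mathrm{Id}$, gives a quadratic form $Q$ that is
positive somewhere and has a positive definite derivative along
$\dot w=(M-\mu\,\mathrm{Id})w$. The difference $w$ of two solutions in
$B^k$ satisfies $\dot w=M(t)w$, where $M(t)$ is an average of Jacobian
matrices over a segment of $B^k$. For large $k$ it follows that
$\frac{d}{dt}Q(w)\geq2\mu Q(w)$. The two initial points can be chosen with
$Q(w)>0$. Then $w$ is unbounded, a contradiction.
\cqfd

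\section{Concluding remarks}

We first show that the exponent $1/2$ cannot be lowered, in
Theorem~\ref{thm:paths} or in Corollary~\ref{cor:girth}. The example uses
four-valued automata that sustain their own value, as does the example of
Richard and Comet \cite[Example~6]{R10}. The new ingredient is a ring of
such automata that passes on one bit at its fixed points, although no
local path goes from its input to its output.

\begin{example}\label{ex:rings}
{\rm
Let $m\geq4$ be even. A state $u\in\{0,1,2,3\}^m$ of a ring is extended to
all integer indices by $u_{i+m}=3-u_i$. The values $0$ and $3$ are called
\emph{extreme}. For an input $g\in\{0,1\}$, put
\[
h_i(u,g)=\begin{cases}
u_{i-1}&\text{if $i\equiv g\pmod 2$ and $u_{i-1}$ is extreme},\\
\text{the extreme value nearest to $u_i$}&\text{otherwise}.
\end{cases}
\]
The output $b(u)\in\{0,1\}$ is defined as follows. If no $u_i$ is extreme,
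then $b(u)=0$. Otherwise there is a unique sequence $\rho$ such that
\[
\rho_i=u_i\quad\text{if $u_i$ is extreme},\qquad
\rho_i=3-\rho_{i-1}\quad\text{otherwise}.
\]
It satisfies $\rho_{i+m}=3-\rho_i$. So there is a least
$i\in\{1,\dots,m\}$ with $\rho_i\neq\rho_{i-1}$, and $b(u)$ is its residue
modulo $2$. The network $F$ consists of $m+1$ rings $u^r$, with
$r\in\Z/(m+1)\Z$, and
\[
f_{(r,i)}=h_i\big(u^r,b(u^{r-1})\big).
\]

\emph{There is no fixed point.} At a fixed point all the values are
extreme, and $u^r_i=u^r_{i-1}$ whenever $i\equiv b(u^{r-1})\pmod2$. Hence
$b(u^r)\neq b(u^{r-1})$ for all $r$. This is impossible, since $m+1$ is
odd.

\emph{Negative circuits are long.} The graph $G(F)$ has loops, which are
positive, \emph{ring arcs} from $(r,i)$ to $(r,i+1)$ with $i$ taken modulo
$m$, and \emph{cross arcs} from each ring to the next. So a negative
circuit has at least $m$ arcs that are not loops.

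\emph{Local paths are short.} Say that $i$ is \emph{shielded} in $u$ if
another automaton of the ring is extreme and $|u_i-\rho_{i-1}|\geq2$. Then
$u_i\neq\rho_{i-1}$ both before and after a unit change of $u_i$, and in
both situations the rule gives $\rho_i=3-\rho_{i-1}$. Such a change
therefore preserves $\rho$ and $b(u)$. So in a local graph no cross arc
leaves a shielded automaton.

Suppose that, in some local graph, a cross arc enters automaton $i$ of a
ring in state $u$. Then $h_i(u,0)\neq h_i(u,1)$, so $u_{i-1}$ is extreme
and $|u_i-u_{i-1}|\geq2$. Thus $i$ is shielded, and $\rho_i$ is the
extreme value nearest to $u_i$. If the ring arc from $i$ to $i+1$ is also
present, this value differs from the extreme value nearest to $u_{i+1}$,
so $i+1$ is shielded as well. Moreover, two consecutive ring arcs are
never present together, because the head of a present ring arc has the
parity of the input. Once its loops are deleted, a local path therefore
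has at most one cross arc, and at most three arcs. It follows that
$\lambda(F)\geq m/3$.

\emph{A Boolean version.} We encode values by sums, as in
\cite{To19,FK18}. Replace each automaton $v$ by three Boolean automata,
whose sum stands for its value, and give each of them the function
$f_v/3$. Taking sums sends fixed points to fixed points, and sends the
arcs of a local graph to arcs of the same sign in a local graph of $F$.
The Boolean network thus has $n=3m(m+1)$ automata and no fixed point. Its
negative circuits have length at least $m$, and its local paths without
repeated vertex have at most $12$ vertices. Finally
$\lambda\geq m/3\geq\sqrt n/6$.
}
\end{example}

The next example shows that the linear dependence on $d$ in
Corollary~\ref{cor:degree} is necessary. It also shows that a cyclic
attractor cannot replace the absence of fixed points in
Theorem~\ref{thm:paths}.

\begin{example}\label{ex:chains}
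{\rm
Let $m\geq3$. Take four chains of Boolean automata $(k,j)$, with
$k\in\Z/4\Z$ and $1\leq j\leq m$. Write $o_k=x_{k,m}$ for the output of
chain $k$. Let $t_k=1$ if $o_{k-1}=1$ and chain $k+2$ is entirely zero,
and let $t_k=0$ otherwise. Put
\[
f_{k,j}=\begin{cases}
\neg o_{k+1}\wedge t_k&(j=1,2),\\
\neg o_{k+1}\wedge\big((x_{k,j-2}\wedge x_{k,j-1})\vee
x_{k,j}\vee\dots\vee x_{k,m}\big)&(j\geq3).
\end{cases}
\]
Here $n=4m$, and each automaton has at most $d=m+2$ regulators.

Consider the states in which some output is $1$ and the non-zero chains
are among two consecutive ones. No transition leaves this set. Indeed,
$o_k$ can fall only if $o_{k+1}=1$, and a zero chain $k$ can start only if
$k-1$ is the only non-zero chain. Suppose that the set contains a fixed
point, and choose $k$ with $o_k=1$ and $o_{k+1}=0$. Then chains $k-1$ and
$k+2$ are zero, so $t_{k+1}=1$ and chain $k+1$ is entirely one, a
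contradiction. Hence there is a cyclic attractor.

The arcs inside the chains are positive. The other arcs are the negative
\emph{resets}, which come from the factors $\neg o_{k+1}$, and the
\emph{triggers}, which come from the factors $t_k$. In a circuit without
trigger the number of resets is a multiple of four, so the circuit is
positive. Consider now a circuit with a trigger, and suppose that after
each trigger it leaves the chain before meeting the output. It can only
leave by a negative trigger to the opposite chain. So it alternates
between two opposite chains, and it is again positive. Every negative
circuit therefore goes from $(k,1)$ or $(k,2)$ to $(k,m)$ inside some
chain $k$.

Let $c$ be the largest index such that $x_{k,c}=1$. An arc of chain $k$
that goes up to $(k,j)$ is present in $G_F(x)$ only if $c$ exists and
equals $j-2$ or $j-1$. Both its ends then lie between $c-1$ and $c+2$. So
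the upward arcs of one local graph cross at most three of the $m-2$ gaps
between $2$ and $m$, and
\[
\lambda(F)\geq\kappa(F)\geq\frac{m-2}{3}=\frac{d-4}{3}.
\]
}
\end{example}

The largest value of $\lambda(F)$ over the networks of $n$ automata
without fixed point is thus $n^{1/2+o(1)}$, in the Boolean case as in the
multivalued one. A factor $\sqrt{\log n}$ still separates the two bounds.

\begin{question}
Is $\lambda(F)=O(\sqrt n)$ for all networks without fixed point?
\end{question}

The largest value of $\kappa(F)$ over the networks of in-degree at most
$d$ with a cyclic attractor is of order $d$. The network of
Example~\ref{ex:chains} has fixed points, however, and we have not been
able to decide whether the in-degree matters when there are none.

\begin{question}
Is $\kappa(F)$ bounded by an absolute constant for all networks without
fixed point?
\end{question}

\end{document}
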